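\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cX}{{\cal X}}
\newcommand{\e}{{\rm e}}
\newcommand{\pdet}{{\det}'}
\newcommand{\Veff}{V_{\rm eff}}

\begin{document}

\begin{center}
{\LARGE\bf Ghosts in the Gaps:\bigskip\\ The random matrix ensembles of $\cN{=}4$ supersymmetry}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Matrix models of $\cN{=}4$ JT supergravity have so far been built by fitting a Dyson gas to the disc spectrum, one type of supermultiplet at a time. We derive them from the supersymmetry algebra. Drawing the supercharges at random, with the Faddeev--Popov measure for the redundant constraints that they obey, we find the joint measure of the energies exactly, at finite matrix size and for any BPS content. Multiplets of different spin decouple, and each type forms a Dyson gas of the unitary class. A set of $B$ BPS singlets exerts a logarithmic force of strength $2(-1)^{2J+1}B$ on the multiplets of spin $J$, so it attracts half of the types. This is the value that supergravity requires, including the factor of two and the sign. Conversely, the continuum spectrum alone implies that there are $\e^{S_0}$ BPS states, all of spin zero. For large $\cN{=}4$ supersymmetry we again recover the whole BPS spectrum, using a single Dyson gas where two had been proposed. We also prove that the probability of finding a $J{=}\frac12$ multiplet well inside the gap is exponentially small in the number of BPS states.
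\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{BPS states and the gap}

Near extremality, a supersymmetric black hole has of order $\e^{S_0}$ BPS states, separated by a gap from a continuum of excited states~\cite{HITZ,BHIT}. Johnson and Usatyuk~\cite{JU} proposed that the degeneracy causes the gap (see also ref.~\cite{HC}). If the Hamiltonian is made from a rectangular random matrix with $\Gamma$ zero modes, its other eigenvalues have the measure
\be\label{gas}
\prod_i d\lambda_i\,\lambda_i^{\Gamma}\,\e^{-V(\lambda_i)}\prod_{i<j}(\lambda_i-\lambda_j)^2\ ,
\ee
and the factor $\lambda^\Gamma$ pushes them away from zero.

Their new example was small $\cN{=}4$ Jackiw--Teitelboim (JT) supergravity, which has $SU(2)$ R-symmetry. It has $\e^{S_0}$ BPS singlets, and its long multiplets of highest spin $J=\frac12,1,\ldots$ have density~\cite{HITZ,TW}
\be\label{rho4}
\rho_J(E)=\e^{S_0}\,\frac{J\sinh\big(2\pi\sqrt{E-J^2}\big)}{\pi^2E^2}\ ,\qquad E>J^2\ .
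\ee
They built each $\rho_J$ from multicritical models of the type~(\ref{gas}), following the $\cN{=}2$ construction of ref.~\cite{J23}, and found that $|\Gamma|=2\e^{S_0}$ is required. Johnson and Kolanowski~\cite{JK} then identified $\Gamma$ with a residue of the analytically continued density. They also extended the construction to the $\cN{=}3$ and large $\cN{=}4$ spectra of ref.~\cite{HST}. These models have been developed further in refs.~\cite{AJS,J26a,J26b}.

In this line of work the form~(\ref{gas}) is an input, and for $\cN{=}4$ that leaves three questions.

{\bf (1)} Why should it hold? Four supercharges obey quadratic relations that tie all the spins together. It is not evident that each $J$ gives an independent Dyson gas.

{\bf (2)} What does $\Gamma$ count? It is twice the number of BPS states, a factor that ref.~\cite{JU} attributed to counting $J$ and $-J$ separately. It is non-zero for $J\geq\frac32$, although those multiplets contain no singlets. It also comes with a sign $(-1)^{2J+1}$, which has to be supplied as a choice of branch~\cite{JU,JK,AJS}.

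{\bf (3)} What happens for large $\cN{=}4$? There the density has two poles, while~(\ref{gas}) allows only one. Ref.~\cite{JK} split the density in two, and proposed that the parts are independent matrix models while their sum has no matrix description.

\subsection{The role of the supersymmetry algebra}

We answer these questions by integrating over the supercharges themselves. For small $\cN{=}4$, suppose that there are $B_j$ BPS multiplets of spin $j$, and any finite numbers of long multiplets. We prove that the measure is exactly a product over $J$ of gases~(\ref{gas}), with
\be\label{main}
\Gamma_J=2\sum_j(-1)^{2J+2j+1}\min(2J,\,2j+1)\,B_j\ .
\ee
No information about gravity enters this formula. With $\e^{S_0}$ singlets it gives the residues of~(\ref{rho4}) for all $J$, and no other BPS spectrum does so. Equation~(\ref{main}) is a case of a theorem that covers any even number of supercharges, as well as the non-linear large $\cN{=}4$ algebra.

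The closest earlier work is that of Turiaci and Witten~\cite{TW}, which extended the $\cN{=}1$ ensembles of ref.~\cite{SW}. They derived the $\cN{=}2$ ensemble from the constraint $Q^2{=}0$. They saw that this constraint is redundant and that the measure must be corrected for it, and we take that idea from them. For $\cN{=}4$ they showed that different multiplets are uncorrelated on the gravitational cylinder, and took first steps on the matrix side. To our knowledge, the general $\cN{=}4$ measure has not been found before.

Our tools are classical. The treatment of redundancy by a tower of ghosts goes back to refs.~\cite{Schwarz,BV}. We evaluate the resulting product of determinants using Cayley's determinant of a complex~\cite{GKZ} and Eisenbud's observation that a matrix factorization gives an exact complex~\cite{Eis}.

\subsection{Outline}

Section~\ref{sec:models} starts with an elementary example and then defines the general ensemble. Section~\ref{sec:gas} states and proves the formula for the measure. Section~\ref{sec:JT} evaluates it for $\cN{=}2$ and for small and large $\cN{=}4$, compares with supergravity, and bounds the number of states in the gap. Section~\ref{sec:closing} has closing remarks. Appendix~\ref{app} puts the large $\cN{=}4$ supergravity spectrum into our conventions.

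\section{Models of Random Supercharges}\label{sec:models}

\subsection{A Wishart Prototype}\label{sec:proto}

The simplest small $\cN{=}4$ system can be solved by hand. We include it for orientation and as a check, without claiming it as new (compare section~6 of ref.~\cite{TW}).

Take $N$ doublets $e^a\otimes w$ and $2N{+}B$ singlets $v$. The most general complex doublet of odd operators is
\be
Q^a v=e^a\otimes X_1v\ ,\qquad Q^a(e^b\otimes w)=\epsilon^{ab}X_2^\dagger w\ ,
\ee
where $X_1$ and $X_2$ are $N\times(2N{+}B)$ matrices. The relations $\{Q^a,Q^b\}=0$ and $\{Q^a,Q_b^\dagger\}=\delta^a_bH$ impose nothing on the singlets. On the doublets they give $X_1X_2^\dagger=0$ and $X_1X_1^\dagger=X_2X_2^\dagger\equiv h$. Stacking $X_1$ and $X_2$ into one matrix $X$, this says that $XX^\dagger=1_2\otimes h$.

The flat measure on $X$ induces the Wishart density $\det(XX^\dagger)^B$ on the Hermitian matrix $XX^\dagger$. The constraints are linear in that matrix, so imposing them with delta functions leaves
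\be\label{protoresult}
(\det h)^{2B}\,dh\ .
\ee
This is~(\ref{gas}) with $\Gamma=2B$. The factor of two arises because a $J{=}\frac12$ multiplet contains two singlets, each of which is repelled by the $B$ BPS singlets.

With higher spins the constraints are no longer independent, and a product of delta functions is not defined. We need a more systematic approach.

\subsection{Algebras and Multiplets}

Let $\cN$ be even. Let $G_R$ be a compact connected group that acts on $\mathbb R^\cN$ by rotations, transitively on the unit sphere. Let $\cH$ be a finite dimensional unitary representation of $G_R$. An operator-valued function of $p\in\mathbb R^\cN$ will be called \emph{covariant} if $f(gp)=gf(p)g^{-1}$ for all $g\in G_R$.

We collect the Hermitian supercharges into the covariant function $Q(p)=p^IQ_I$, and write the algebra as
\be\label{alg}
Q(p)^2+W(p)=p^2H\ ,
\ee
with $H$ independent of $p$. There are two cases.

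{\bf (A)} The usual algebra has $W=0$. This includes $\cN{=}2$ with $G_R=U(1)$, and small $\cN{=}4$ with $G_R=SU(2)$.

{\bf (B)} The large $\cN{=}4$ algebra has $G_R=SU(2)_+{\times}SU(2)_-$ and
\be
W(p)=c\,p^2\big(\ell+\tfrac12\big)^2\ ,\qquad c>0\ ,
\ee
where $\ell$ is the spin under the $SU(2)$ subgroup that fixes $p$. This is a quadratic polynomial in $p$, because $p^2\ell(\ell+1)$ is the square of the Pauli--Lubanski vector.

A covariant $f(p)$ commutes with the subgroup that fixes $p$. In both cases, therefore,
\be\label{Wf}
[W(p),f(p)]=0\qquad\text{for every covariant }f\ .
\ee
In particular $H$ commutes with $Q(p)$.

Let $\Sigma$ be the spinor module, with $\gamma(p)^2=p^2$. A \emph{long multiplet} of type $r$ is the space $M_r=\Sigma\otimes r$. Here $r$ is an irreducible representation of $G_R$ or of a double cover, such that $M_r$ is a representation of $G_R$. In case {\bf (A)} the supercharge at energy $\lambda$ is $Q=x\gamma$, with $\lambda=x^2$. A \emph{short}, or BPS, multiplet $S$ is then an irreducible representation with $Q=0$ and energy $\sigma_S=0$.

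Case {\bf (B)} needs a short construction. We label representations of $SU(2)$ by their dimension $[m]$, with $[0]=0$. Thus $r=[m_+,m_-]$ and $\Sigma=[2,1]\oplus[1,2]$. Let $\vec L_\pm$ be the generators on $r$, and let $\vec\tau$ be the Pauli matrices. On $\mathbb C^2\otimes r$ the operators $K_\pm=(2\vec\tau\cdot\vec L_\pm+1)/m_\pm$ square to one, and $K={\rm diag}(K_+,K_-)$ commutes with $G_R$ on $M_r$. Define $\sigma_\nu=c\nu^2/4$ and set
\be\label{long}
Q=\frac{x+y}{2}\,\gamma+\frac{x-y}{2}\,K\gamma K\ ,\qquad
\lambda=x^2+\sigma_{m_++m_-}=y^2+\sigma_{m_+-m_-}\ .
\ee

By covariance it is enough to check~(\ref{alg}) at a unit vector fixed by the diagonal $SU(2)$. There $\gamma$ exchanges the two copies of $\mathbb C^2\otimes r$, so that
\be
Q^2=\tfrac12(x^2+y^2)+\tfrac14(x^2-y^2)\{K_+,K_-\}\ .
\ee
The operator $m_+K_++m_-K_-=2\vec\tau\cdot(\vec L_++\vec L_-)+2$ squares to $(2\ell+1)^2$. Hence $m_+m_-\{K_+,K_-\}=(2\ell+1)^2-m_+^2-m_-^2$. Using $y^2-x^2=c\,m_+m_-$ gives $Q^2=\lambda-c(\ell+\frac12)^2$, as required.

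At $x=0$ the supercharge commutes with the product of $K$ and the chirality operator. With $\nu=m_++m_-$, the multiplet then splits as
\be\label{split}
M_{[m_+,m_-]}\to S_{\nu,m_+-1}\oplus S_{\nu,m_+}\ ,\qquad
S_{\nu,a}=[a+1,\nu-a]\oplus[a,\nu-a-1]\ .
\ee
The $S_{\nu,a}$ with $0\leq a<\nu$ are the short multiplets of case {\bf (B)}, and they have energy $\sigma_\nu$. The list includes the singlet $S_{1,0}$, on which $Q=0$.

\subsection{A Measure for Redundant Constraints}\label{sec:measure}

Let $P^n$ be the space of covariant homogeneous polynomials of degree $n$ in $p$, with values in ${\rm End}\,\cH$, and let
\be
C^n=P^n/\,p^2P^{n-2}\ .
\ee
We identify $C^n$ with the harmonic polynomials in $P^n$, with the norm $\|f\|^2=\int_{|p|=1}{\rm Tr}f^\dagger f$. Harmonic polynomials of different degrees are independent on the sphere, and a covariant function on the sphere is fixed by its value at one point. So only finitely many $C^n$ are non-zero.

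Given a solution $Q$ of~(\ref{alg}), define $D:P^n\to P^{n+1}$ by
\be\label{D}
Df=Qf-(-1)^nfQ\ ,\qquad\text{so that}\qquad D^2f=[Q^2,f]=p^2[H,f]\ .
\ee
The last step uses~(\ref{Wf}). Thus $D$ induces maps $d_n:C^n\to C^{n+1}$ with $d_{n+1}d_n=0$. They preserve the reality condition $f^\dagger=-(-1)^{n(n+1)/2}f$, which we impose for the rest of this subsection.

Each term of this complex has a direct meaning. The space $C^0$ is the Lie algebra of the group ${\cal G}$ of unitaries that commute with $G_R$. The space $C^1$ consists of the candidate supercharges. The algebra says that $Q^2+W$ vanishes in $C^2$, and $d_1$ is the linearization of this constraint. The map $d_2$ records the identity $[Q,Q^2+W]=0$ among the constraints, $d_3$ records identities among those identities, and so on.

Now fix the number $N_r$ of long multiplets of each type, and the number $B_S$ of short multiplets of each type, with finite total. Let $\cH$ be their direct sum, and let $Q_0(\lambda)$ be the direct sum of their supercharges. The ensemble lives on the manifold
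\be
\cX=\{\,UQ_0(\lambda)U^{-1}\,:\ U\in{\cal G}\,\}\ ,
\ee
where the long energies $\lambda_{r,i}$ run over generic values above their thresholds. As in ref.~\cite{TW}, the multiplet content is held fixed. The measure is
\be\label{mu}
d\mu=d{\rm vol}_\cX\,\prod_{n\geq1}(\pdet d_n)^{(-1)^n}\ ,
\ee
where $d{\rm vol}_\cX$ is the volume induced from $C^1$, and $\pdet$ is the product of the non-zero singular values.

When the constraints are independent, only the $n{=}1$ factor is present, and~(\ref{mu}) is just $dQ\,\delta(Q^2+W)$. The other factors are the ghost determinants that correct for redundancy. To see why they are the right ones, suppose that
\be\label{exactseq}
0\to T_Q\cX\to C^1\to C^2\to\cdots\to0
\ee
is exact. Then Lebesgue measures on the $C^n$ determine a volume element on $T_Q\cX$, and that element is~(\ref{mu}). A change of the norms on the $C^n$ therefore changes $d\mu$ only by a constant. We will see that~(\ref{exactseq}) is exact for small $\cN{=}4$ with BPS singlets. In general, any failure of exactness is confined to blocks that do not depend on the energies.

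\section{From Supercharges to Dyson Gases}\label{sec:gas}

For representations $M$ and $M'$ of $G_R$, let $C^n(M,M')$ be the complex vector space defined as above, using polynomials with values in ${\rm Hom}(M',M)$. Define the integer
\be\label{k}
k(M,M')=-\sum_n(-1)^n\,n\,\dim C^n(M,M')\ .
\ee
It depends only on the representation $M\otimes M'^*$, and it is additive in that representation.

\medskip
\noindent{\bf Theorem.} \emph{In cases {\bf (A)} and {\bf (B)}, for any $N_r$ and $B_S$,}
\be\label{thm}
d\mu={\rm const}\times dU\,\prod_r\Bigg[\prod_{i=1}^{N_r}d\lambda_{r,i}\prod_S|\lambda_{r,i}-\sigma_S|^{\,k(M_r,S)B_S}\prod_{i<j}(\lambda_{r,i}-\lambda_{r,j})^2\Bigg]\ ,
\ee
\emph{where $dU$ is the normalized invariant measure on the ${\cal G}$-orbit.}
\medskip

The rest of this section is the proof. The measure is ${\cal G}$-invariant, so we can work at $Q_0(\lambda)$. There the complex is an orthogonal sum of blocks, one for each multiplet and one for each unordered pair of multiplets. For the complex $C^\bullet(M,M')$ write
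\be
T(M,M')=\prod_{n\geq0}(\pdet d_n)^{(-1)^n}\ .
\ee
The real block of a pair is $C^\bullet(M,M')$ regarded as a real complex, so each singular value occurs twice. The real block of a single multiplet has $C^\bullet(M,M)$ as its complexification, so each occurs once.

The tangent space to the orbit is the image of $d_0$. For a long multiplet $M$, let $v_M$ be the norm of the part of $\partial Q_0/\partial\lambda_M$ orthogonal to that image. This vector lies in the block of $M$, and so $d{\rm vol}_\cX\propto dU\,\pdet d_0\prod v_Md\lambda_M$. Therefore
\be\label{blocks}
d\mu\propto dU\prod_{M\ \rm long}v_M\,T(M,M)\,d\lambda_M\prod_{\rm pairs}T(M,M')^2\ .
\ee
Blocks that involve only short multiplets are constants. We compute the others in three steps.

\subsection{Two Multiplets of Different Energy}

Let $M$ be long with energy $\lambda$, and let $M'$ be long or short with energy $\lambda'$. We show that
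\be\label{pair}
T(M,M')^2={\rm const}\times|\lambda-\lambda'|^{\,k(M,M')}\ ,
\ee
with a non-zero constant. It helps to let the parameters $x$ and $y$ of the long multiplets be complex. The algebra~(\ref{alg}) continues to hold.

{\bf (1)} \emph{The complex is exact whenever $\lambda\neq\lambda'$.} On this block,~(\ref{D}) reads $D^2=(\lambda-\lambda')p^2$. A closed element is a polynomial $f$ with $Df=p^2g$, where $g=0$ if $f$ has degree zero. Applying $D$ and cancelling $p^2$ gives $f=Dg/(\lambda-\lambda')$.

{\bf (2)} \emph{$T^2$ is a power of $|\lambda-\lambda'|$.} A finite exact complex with chosen bases has a Cayley determinant $\Delta$, defined up to sign as an alternating product of minors of the $d_n$. We use three standard facts (ref.~\cite{GKZ}, appendix~A). First, $\Delta^2$ is a rational function of the matrix entries, regular and non-zero wherever the complex is exact. Second, a change of bases multiplies $\Delta$ by the alternating product of their determinants. Third, $|\Delta|=T$ in orthonormal bases.

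By step {\bf (1)}, both $\Delta^2$ and $\Delta^{-2}$ are polynomials in the parameters and in $(\lambda-\lambda')^{-1}$. Conjugating the supercharge on $M$ by the chirality operator reverses both $x$ and $y$. In case {\bf (B)}, conjugating by $K$ reverses $y$ alone. These operations are isomorphisms of complexes that act on each $C^n$ as an involution, so they preserve $\Delta^2$. The same holds for $M'$ when it is long. Thus $\Delta^2$ is an invertible element of $\mathbb C[\lambda,\lambda',(\lambda-\lambda')^{-1}]$, with $\lambda'$ held fixed if $M'$ is short. Any such element is a constant times a power of $\lambda-\lambda'$.

{\bf (3)} \emph{The power is $k(M,M')$.} Send $\lambda\to+\infty$ with $x,y>0$ and $\lambda'$ fixed. Then $D/\sqrt\lambda$ tends to the map $f\mapsto\gamma f$. This squares to $p^2$, so it defines an exact complex by the argument of step {\bf (1)}. Hence $T^2$ scales as $\lambda$ to the power $\sum_n(-1)^n{\rm rank}\,d_n$. Exactness gives $\dim C^n={\rm rank}\,d_n+{\rm rank}\,d_{n-1}$, and substituting this in~(\ref{k}) shows that the power is $k(M,M')$.

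\subsection{The Exponent for Two Long Multiplets}

Next we show that
\be\label{orth}
k(M_r,M_{r'})=2\,\delta_{rr'}\ .
\ee
The characters of the harmonic polynomials have the generating function $(1-t^2)/\det(1-tg)$, where the determinant is taken on $\mathbb R^\cN$. As a representation, ${\rm End}\,\Sigma$ is the exterior algebra of $\mathbb C^\cN$, with character $\det(1+g)$. So for $0<t<1$,
\be
{\cal P}(t)\equiv\sum_n(-t)^n\dim C^n(M_r,M_{r'})=(1-t^2)\int_{G_R}\!dg\;\frac{\det(1+g)}{\det(1+tg)}\,\chi_r(g)\overline{\chi_{r'}(g)}\ .
\ee

The ratio of determinants is bounded by $2^\cN$, since $|1+\e^{i\theta}|\leq2|1+t\e^{i\theta}|$. As $t\to1$ it tends to one wherever $\det(1+g)\neq0$. That is almost everywhere, because $G_R$ is connected. Dominated convergence and the orthogonality of characters give ${\cal P}(t)/(1-t)\to2\delta_{rr'}$. Since ${\cal P}$ is a polynomial, this limit is $-{\cal P}'(1)=k(M_r,M_{r'})$.

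As an example, the block that joins $J{=}\frac12$ to $J{=}1$ in small $\cN{=}4$ has dimensions $4,12,12,4$. The ranks are $4,8,4$, and the exponent is $4-8+4=0$. The two multiplets decouple only when the ghost determinant $\pdet d_2$ is included.

\subsection{A Single Multiplet}

It remains to show that $v_M\,T(M,M)$ is constant. We find the cohomology of $C^\bullet(M,M)$ and then take the limit $\lambda'\to\lambda$ in~(\ref{pair}).

Start with $Q=\gamma$, and identify ${\rm End}\,\Sigma$ with the exterior algebra. On a form $\phi$ of degree $l$, one has $\gamma(p)\phi=p\wedge\phi+\iota_p\phi$ and $\phi\gamma(p)=(-1)^l(p\wedge\phi-\iota_p\phi)$. So on polynomials of degree $n$,
\be
D=2\,\iota_p\quad(n+l\ \text{even})\ ,\qquad D=2\,p\wedge{}\quad(n+l\ \text{odd})\ .
\ee
These are the two Koszul differentials of the variables $p^I$, and each preserves the parity of $n+l$. The first has cohomology only at $(n,l)=(0,0)$. The second has cohomology only at $(n,l)=(0,\cN)$, which does not occur here because $\cN$ is even.

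After tensoring with ${\rm End}\,r$ and taking invariants, the cohomology of $P^\bullet$ is therefore spanned by the identity operator. The long exact sequence of $0\to P^{\bullet-2}\to P^\bullet\to C^\bullet\to0$ then shows that $C^\bullet$ has one-dimensional cohomology in degrees $0$ and $1$, and none elsewhere. Equivalently, $\ker d_0$ is spanned by the identity, and each $d_n$ with $n\geq1$ has the same rank as it does for $\lambda'\neq\lambda$.

This gives the ranks in case {\bf (A)}. In case {\bf (B)}, $Q/\sqrt\lambda\to\gamma$ as $\lambda\to\infty$, so at large $\lambda$ the ranks are at least those just found. They cannot be greater, since $d_0$ kills the identity and the $d_n$ are limits of those with $\lambda'\neq\lambda$. The minors are algebraic in $\lambda$, so the same ranks hold for all but finitely many $\lambda$.

Take such a $\lambda$, and let $M'$ be a multiplet of the same type with $\lambda'\to\lambda$. For $n\geq1$ the rank of $d_n$ does not drop, so $\pdet d_n$ is continuous. The map $d_0$ acquires a single zero mode, and on that mode
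\be
d_01=Q(\lambda)-Q(\lambda')=(\lambda-\lambda')\,\partial_\lambda Q+O\big((\lambda-\lambda')^2\big)\ .
\ee
Computing $\pdet d_0$ as the volume of the image of an orthonormal basis gives
\be
\lim_{\lambda'\to\lambda}\frac{T(M,M')}{|\lambda-\lambda'|}=\frac{v_M\,T(M,M)}{\|1\|}\ .
\ee
The left side is a non-zero constant, by~(\ref{pair}) and~(\ref{orth}). Inserting the three results into~(\ref{blocks}) proves the theorem.\hfill$\square$

\medskip
The proof also shows that in positive degree, outside the blocks made of short multiplets, the only cohomology is spanned by the variations of the energies. For small $\cN{=}4$ with BPS singlets, those remaining blocks vanish in positive degree. So~(\ref{exactseq}) is exact in that case, as stated in section~\ref{sec:measure}.

\section{JT Supergravity}\label{sec:JT}

\subsection{Poles and Logarithms}\label{sec:poles}

To compare with gravity, multiply $d\mu$ by $\exp\big(-\sum_s{\rm Tr}_s\,v_s(H)\big)$, where ${\rm Tr}_s$ is the trace over the multiplicity space of the irreducible representation $s$. This gives each type of long multiplet a potential $V_r$. The $V_r$ can be chosen freely, because the relation to the $v_s$ is triangular. For small $\cN{=}4$, for example, $V_J=v_J+2v_{J-1/2}+v_{J-1}$.

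We require the $v_s$ to be \emph{entire} functions, so that no logarithm is put in by hand. Each sector is then a gas of $N$ eigenvalues with weight
\be
w(\lambda)=\e^{-V(\lambda)}\prod_\sigma|\lambda-\sigma|^{\Gamma(\sigma)}\ ,\qquad
\Gamma(\sigma)=\sum_{S:\,\sigma_S=\sigma}k(M_r,S)\,B_S\ .
\ee

The supergravity densities have the form $\rho(E)=\sqrt{E-E_0}\,f(E)$, where $f$ is meromorphic with at most two poles, all simple and below $E_0$. At finite $N$ we cut the density off at a large energy $b$:
\be\label{cutoff}
\rho_0(E)=\rho(E)\,\eta(E)\ ,\qquad \eta(E)=\sqrt{1-E/b}\ \e^{\epsilon_0+\epsilon_1E}\ .
\ee
The constants $\epsilon_0,\epsilon_1=O(1/b)$ are chosen so that $\eta=1$ at the poles. They are set to zero when the only pole is at the origin. We choose $b$ so that $\int_{E_0}^b\rho_0=N$ is an integer. The double scaling limit is $b\to\infty$.

The density $\rho_0$ is a saddle point of the gas if
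\be\label{Veff}
\Veff(E)=-\log w(E)-2\int\rho_0(E')\log|E-E'|\,dE'
\ee
is constant on $[E_0,b]$. Define $G(z)=\int\rho_0(E')\,dE'/(z-E')$ and $Y(z)=2\pi\sqrt{E_0-z}\,f(z)\eta(z)$. The functions $2G$ and $Y$ have the same jump across $[E_0,b]$ and are bounded there, so their difference is meromorphic. By analytic continuation, the saddle point equation is equivalent to
\be
V'(z)=\sum_\sigma\frac{\Gamma(\sigma)}{z-\sigma}+2G(z)-Y(z)\ .
\ee
Therefore \emph{an entire potential with saddle point $\rho_0$ exists if and only if}
\be\label{res}
\Gamma(\sigma)=2\pi\,\mathop{\rm Res}_{z=\sigma}\sqrt{E_0-z}\,f(z)\qquad\text{for every }\sigma\ .
\ee
This is the residue relation of ref.~\cite{JK}, obtained there from the string equation. It has been used to define $\Gamma$. Since the theorem computes the left side independently, it now becomes a test.

In what follows, multiplicities proportional to $\e^{S_0}$ are treated as continuous. Rounding them to integers changes $\Gamma$ by $O(1)$.

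\subsection{$\cN=2$ JT Supergravity}

The ensemble in this case is that of ref.~\cite{TW}, and we include it as a check. The supercharge has charge $\hat q$, and a long multiplet has charges $q\pm\hat q/2$. The harmonic polynomials of degree $n$ have charges $\pm n\hat q$. For a BPS state of charge $e$, the block vanishes unless $|q-e|=(n+\frac12)\hat q$ for some $n$. It is then one-dimensional in degrees $n$ and $n+1$, so $k=(-1)^n$.

Supergravity has $B_e=\e^{S_0}\cos(\pi e/\hat q)/4\pi^2$ states for $|e|<\hat q/2$. At most one of these charges couples to a given $q$, and so
\be
\Gamma_q=\frac{\e^{S_0}}{4\pi^2}\sin\Big(\frac{\pi|q|}{\hat q}\Big)\ .
\ee
The density is $\e^{S_0}\sinh(2\pi\sqrt{E-E_0})/8\pi^3E$, with $E_0=q^2/4\hat q^2$. It satisfies~(\ref{res}) for every $q$, including the sectors $|q|>\hat q$ that contain no BPS states.

\subsection{Small $\cN=4$ JT Supergravity}

Here $r=[m]$ with $m=2J$, and $M_r=[m+1]\oplus2[m]\oplus[m-1]$. The harmonic polynomials of degree $n$ form $n+1$ copies of $[n+1]$. The block that joins $M_r$ to a singlet therefore has dimensions $m-1$, $2m$ and $m+1$, in degrees $m-2$, $m-1$ and $m$. Thus
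\be
k(M_{[m]},[1])=-(-1)^m\big[(m-2)(m-1)-2m(m-1)+m(m+1)\big]=2(-1)^{m+1}\ .
\ee
For $m=1$ this agrees with the direct calculation~(\ref{protoresult}).

For a BPS multiplet $[m']$, with $m'=2j+1$, we use additivity. The product $[m]\otimes[m']$ has $\min(m,m')$ summands, each of dimension $m+m'-1$ modulo $2$. Hence
\be
k(M_{[m]},[m'])=2(-1)^{m+m'}\min(m,m')\ ,
\ee
which proves~(\ref{main}). Once $J$ exceeds all the BPS spins, the formula becomes $\Gamma_J=2(-1)^{2J+1}{\rm Tr}(-1)^F$, with $(-1)^F=(-1)^{2j}$. So $|\Gamma_J|$ is independent of $J$ because it measures twice the Witten index.

The relation can be inverted. Since $2\min(m,m')-\min(m-1,m')-\min(m+1,m')=\delta_{mm'}$, we have
\be\label{invert}
B_j=\tfrac12\big(\Gamma_j+2\Gamma_{j+1/2}+\Gamma_{j+1}\big)\ ,\qquad\Gamma_0\equiv0\ .
\ee

Now turn to gravity. Because $\sin2\pi J=0$, the pole of~(\ref{rho4}) at the origin is simple, and~(\ref{res}) demands
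\be\label{needed}
\Gamma_J=\frac{2J\e^{S_0}}{\pi}\,\frac{d}{dz}\sin\big(2\pi\sqrt{J^2-z}\big)\Big|_{z=0}=2(-1)^{2J+1}\e^{S_0}\ .
\ee
This is exactly~(\ref{main}) with $B_0=\e^{S_0}$ and no other BPS states. A single ensemble of supercharges, with entire potentials, therefore has the densities~(\ref{rho4}) as its saddle point for all $J$ up to any chosen $J_{\max}$.

Conversely, suppose that such an ensemble exists, with unknown BPS content. Putting~(\ref{needed}) into~(\ref{invert}) gives
\be
B_0=\tfrac12(4-2)\,\e^{S_0}=\e^{S_0}\ ,\qquad B_j=0\quad\text{for }0<j\leq J_{\max}-1\ .
\ee
The continuum thus determines both the number of BPS states and their spin. The spin was not accessible to the construction of ref.~\cite{JU}, which treats each $J$ separately.

\subsection{Large $\cN=4$ JT Supergravity}

For each $\nu\geq1$, arrange the types $[m_+,m_-]$ with $m_++m_-=\nu$ or $|m_+-m_-|=\nu$ into a chain labelled by $i\in\mathbb Z$:
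\be\label{chain}
r_i=\begin{cases}[1-i,\ \nu+1-i]\ ,&i\leq0\ ,\\ [i,\ \nu-i]\ ,&0<i<\nu\ ,\\ [i+1,\ i+1-\nu]\ ,&i\geq\nu\ .\end{cases}
\ee
We claim that $S_{\nu,a}$ has exponent zero with every type off this chain, and that
\be\label{klarge}
k(M_{r_i},S_{\nu,a})=(-1)^{i+a+1}\,{\rm sgn}\big(i-a-\tfrac12\big)\ .
\ee
In words, it repels $r_a$ and $r_{a+1}$, and the sign of the force alternates from there outwards.

To prove this, note that the harmonic polynomials of degree $n$ form $[n+1,n+1]$. The long multiplet is the sum of $[m_+\pm1,m_-]$ and $[m_+,m_-\pm1]$. Its block with a singlet therefore vanishes unless $m_-=m_+\pm1$. In that case the block is one-dimensional in two adjacent degrees, and $k=\pm(-1)^{m_++1}$.

For $S_{\nu,0}=[1,\nu]$, we sum this result over the summands $[m']$ of $[m_-]\otimes[\nu]$. These run from $|m_--\nu|+1$ to $m_-+\nu-1$ in steps of two. The terms $m'=m_+\pm1$ cancel when both occur. Only $m_++1$ occurs if $m_+=|m_--\nu|$, giving $(-1)^{m_++1}$. Only $m_+-1$ occurs if $m_+=m_-+\nu$, giving $(-1)^{m_+}$. This is the claim for $a=0$.

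For $0<a<\nu$, equations~(\ref{split}) and~(\ref{orth}) give
\be
k(M_r,S_{\nu,a-1})+k(M_r,S_{\nu,a})=2\,\delta_{r,r_a}\ .
\ee
The claimed values solve this recursion, which completes the proof.

Write $\Gamma_i$ for the total exponent at $\sigma_\nu$ in the sector $r_i$. Equation~(\ref{klarge}) gives the analogue of~(\ref{invert}):
\be\label{invertlarge}
B_{\nu,a}=\tfrac12(\Gamma_a+\Gamma_{a+1})\ .
\ee

The supergravity theory~\cite{HST} depends on a parameter $\omega\in(0,1)$, with $c=\omega(1-\omega)$. We take $\omega$ irrational, so that every sector has a gap. As recalled in appendix~\ref{app}, the long multiplets have density
\be\label{rholarge}
\rho(E)=\frac{\e^{S_0}}{2\pi}\sinh\big(2\pi\sqrt{E-E_0}\big)\left[\frac1{E-\sigma_{m_++m_-}}-\frac1{E-\sigma_{m_+-m_-}}\right]\ ,
\ee
where
\be\label{qpm}
E_0=\sigma_{m_+\pm m_-}+\tfrac14q_\pm^2\ ,\qquad q_\pm=(1-\omega)m_+\mp\omega m_-\ ,
\ee
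with both signs giving the same $E_0$. At each energy $\sigma_\nu$ there is one type of BPS multiplet:
\be\label{BPSlarge}
B_{\nu,a}=\e^{S_0}\,|\sin\pi\omega\nu|\ \delta_{a,\lfloor\omega\nu\rfloor}\ .
\ee

The residues~(\ref{res}) at the two poles are $\pm\e^{S_0}\sin\pi|q_\pm|$. On all three parts of the chain~(\ref{chain}), the residue at $\sigma_\nu$ takes the same form:
\be\label{reslarge}
\Gamma_i=\e^{S_0}\sin\pi|i-\omega\nu|=(-1)^{i+a+1}\,{\rm sgn}\big(i-a-\tfrac12\big)\,\e^{S_0}|\sin\pi\omega\nu|\ ,\qquad a=\lfloor\omega\nu\rfloor\ .
\ee
This is exactly the product of~(\ref{klarge}) and~(\ref{BPSlarge}). So any finite set of sectors is reproduced with entire potentials, once the BPS multiplets~(\ref{BPSlarge}) at their poles are included. Conversely,~(\ref{invertlarge}) shows that matching the sectors $r_0,\ldots,r_\nu$ forces the BPS content~(\ref{BPSlarge}) at energy $\sigma_\nu$.

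The full density~(\ref{rholarge}) therefore does have a matrix description. It is one Dyson gas with two logarithmic sources, which come from BPS multiplets at two different energies.

\subsection{The Gap at Finite Size}

Return to small $\cN{=}4$ with $B_0=\e^{S_0}$ singlets and the potentials of section~\ref{sec:poles}. Shift $V$ so that $\Veff=0$ on $[E_0,b]$. Away from this interval $\Veff'=-Y$. Above $b$ this is positive and grows without bound, so the potential is confining. Below $E_0=J^2$ the behaviour depends on $J$.

For integer $J$ we have $\Gamma_J=-2B_0$. The BPS states attract these multiplets, and the integral diverges at $\lambda=0$. Their thresholds cannot be attributed to repulsion from the origin.

For $J\geq\frac32$, the value $\Veff(J^2-1)$ is the integral over $0<s<1$ of $\sin2\pi s$ against a positive increasing function of $s=\sqrt{J^2-E}$. It is therefore negative, and the saddle point is unstable to eigenvalue tunnelling, as in bosonic JT gravity~\cite{SSS}. So for all $J\geq1$ our match with supergravity concerns the saddle point only. Non-perturbative obstructions were also argued for, from the string equation, in ref.~\cite{JK}.

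The sector $J=\frac12$, which sets the gap of the black hole, has neither problem. By the theorem, it is also unaffected by how the other sectors are regulated. We now prove that at every $N$, for $0<E<E_0=\frac14$, its exact mean density obeys
\be\label{bound}
\langle\rho(E)\rangle\leq\frac{\e^{-\Veff(E)}}{4\pi(E_0-E)}\ .
\ee
This is twice the usual one-instanton estimate~\cite{SSS}. The argument is of a kind familiar from the theory of weighted polynomials~\cite{LL}.

The mean density is $w(E)\max|P(E)|^2/\!\int|P|^2w$, where the maximum is over polynomials of degree less than $N$. Set $h(z)=P(z)\exp\big(-\int\rho_0(E')\log(z-E')\,dE'\big)$. This function is analytic off $[E_0,b]$ and is $O(1/z)$ at infinity. By~(\ref{Veff}), $|P|^2w=|h|^2\e^{-\Veff}$ on the positive axis. So it is enough to show that
\be\label{cauchy}
|h(E)|^2\leq\frac1{4\pi(E_0-E)}\int_{E_0}^b|h|^2\ .
\ee
Let $\zeta(z)=\sqrt{(E_0-z)/(b-z)}$, and define
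\be
\psi(z)=\frac{(b-z)\big(\zeta(z)+\zeta(E)\big)^2}{4(E_0-E)}\ .
\ee
Then $\psi(E)=1$ and $\psi h^2=O(1/z)$. On the cut $\zeta$ is imaginary, which gives
\be
\frac{|\psi(z)|}{z-E}=\frac{b-E_0}{4(b-E)(E_0-E)}\leq\frac1{4(E_0-E)}\ .
\ee
Cauchy's formula for $\psi h^2$, with the contour on the two sides of the cut, now gives~(\ref{cauchy}) and hence~(\ref{bound}).

To display the dependence on the number of BPS states, put $u=\sqrt{1-4E}$ and $\kappa=\sqrt{1-1/(4b)}$. The product formula for the sine gives $\sin\pi u\geq\frac\pi2u(1-u^2)=2\pi uE$. In the gap, therefore,
\be
Y(E)=\frac{B_0\sin\pi u}{\pi E^2}\sqrt{1-E/b}\ \geq\ 8\kappa B_0u\ ,\qquad\text{and so}\qquad \Veff(E)\geq\tfrac43\kappa B_0u^3\ .
\ee
Integrating~(\ref{bound}), the expected number of multiplets below $E$ is at most $\int_u^1\e^{-4\kappa B_0t^3/3}\,dt/(2\pi t)$. Using $1/t\leq t^2/u^3$, we obtain
\be
{\rm Prob}\big(\lambda_{\min}<E\big)\leq\frac{\e^{-\xi}}{6\pi\xi}\ ,\qquad \xi=\tfrac43\,\kappa\,B_0\,(1-4E)^{3/2}\ .
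\ee
Since $\kappa\to1$ as $b\to\infty$, the bound survives the double scaling limit. For this sector it proves the suppression of order $\exp(-\e^{S_0})$ that was anticipated in ref.~\cite{JU}.

\section{Closing Remarks}\label{sec:closing}

The supersymmetry algebra and the measure~(\ref{mu}) fix the form of the $\cN{=}4$ matrix models, leaving only regular potentials to be chosen. The independence of the sectors, their symmetry class and the values of $\Gamma$ are all consequences. The link between degeneracy and spectrum proposed in ref.~\cite{JU} becomes an invertible linear relation between the BPS multiplicities and the poles of the continuum. Repulsion is only part of that relation, since the force alternates in sign from one sector to the next.

Several questions remain open.

$\bullet$ We have compared with gravity on the disc, and the independence of the small $\cN{=}4$ sectors agrees with the cylinder of ref.~\cite{TW}. The theorem predicts that this independence holds on every topology. We have not checked that in the gravitational path integral.

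$\bullet$ For large $\cN{=}4$, the cylinder would distinguish our ensemble from the proposal of ref.~\cite{JK}. Two independent gases with the same edge have twice the connected two-point function of a single gas.

$\bullet$ The small $\cN{=}4$ sectors with $J\geq1$ need a wall or a complex contour to be defined beyond perturbation theory. The algebra does not select one.

$\bullet$ The proof uses that $\cN$ is even and that there is no time reversal symmetry. Removing these restrictions should give other symmetry classes, including those of the $\cN{=}3$ theories.

\appendix
\section{The large $\cN=4$ spectrum}\label{app}

The spectrum~(\ref{rholarge})--(\ref{BPSlarge}) is due to Heydeman, Shi and Turiaci~\cite{HST}. We recover it here from their localization formula, in order to fix the relative normalization of its two parts. Set the Schwarzian coupling to $\frac12$. Let $\omega=1/(1+\alpha)$, where $\alpha$ is the parameter of $D(2,1|\alpha)$. Exchanging the two $SU(2)$ factors sends $\omega$ to $1-\omega$.

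With angles $\theta_\pm$ such that $[m]$ has character $\sin m\theta/\sin\theta$, the disc partition function is
\be
Z\propto\frac{\e^{S_0}}{\sqrt\beta}\,\frac{\chi_\Sigma}{\sin\theta_+\sin\theta_-}\sum_{\vartheta\in\theta+2\pi\mathbb Z^2}
\frac{\vartheta_+\vartheta_-\ \e^{A(\vartheta)/\beta}}{[\pi^2-(\vartheta_++\vartheta_-)^2][\pi^2-(\vartheta_+-\vartheta_-)^2]}\ ,
\ee
where $\chi_\Sigma=2\cos\theta_++2\cos\theta_-$ and $A=\pi^2-\vartheta_+^2/(1-\omega)-\vartheta_-^2/\omega$. Using partial fractions, and absorbing a constant into $S_0$,
\be
Z=\frac{\chi_\Sigma}{\sin\theta_+\sin\theta_-}\sum_\vartheta\big[F(\vartheta_+,\vartheta_-)-F(\vartheta_+,-\vartheta_-)\big]\ ,\qquad
F=\frac{\pi^{3/2}\e^{S_0}}{2\sqrt{c\beta}}\,\frac{\e^{A/\beta}}{\pi^2-(\vartheta_++\vartheta_-)^2}\ .
\ee

The poles can be treated as principal values, because $\chi_\Sigma$ vanishes on them. Poisson resummation then writes $Z$ as a sum of long characters. The coefficient of $M_{[m_+,m_-]}$ is $[\hat F(m_+,-m_-)-\hat F(m_+,m_-)]/\pi^2$, where $\hat F(m)=\int F\,\e^{im\cdot\vartheta}d^2\vartheta$.

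Substitute $\vartheta_+=(1-\omega)\phi+\varphi$ and $\vartheta_-=\omega\phi-\varphi$, so that $A=\pi^2-\phi^2-\varphi^2/c$. The $\varphi$ integral is Gaussian, and the coefficient becomes
\be
\frac{\e^{S_0}}2\sum_\pm\pm\,\e^{-\beta\sigma_{m_+\pm m_-}}I(q_\pm)\ ,\qquad
I(q)={\rm PV}\!\int d\phi\,\frac{\e^{iq\phi+(\pi^2-\phi^2)/\beta}}{\pi^2-\phi^2}\ .
\ee
One finds $-\partial_\beta I=\sqrt\pi\,\beta^{-3/2}\e^{\pi^2/\beta-\beta q^2/4}$, and $I\to\sin\pi|q|$ as $\beta\to\infty$. Hence
\be
I(q)=\sin\pi|q|+\frac1\pi\int_{q^2/4}^\infty\frac{dE}{E}\,\sinh\big(2\pi\sqrt{E-q^2/4}\big)\,\e^{-\beta E}\ .
\ee

The integral gives the density~(\ref{rholarge}). The first term gives discrete states at the energies $\sigma_\nu$, with character $\frac12\sum_i\Gamma_i\,\chi(M_{r_i})$ and with $\Gamma_i$ as in~(\ref{reslarge}).

This sum telescopes. Each $M_{r_i}$ is the sum of two pieces, one shared with each of its neighbours on the chain. The piece shared by $r_a$ and $r_{a+1}$ is $S_{\nu,a}$ for $0\leq a<\nu$. On the two tails, the piece shared by $[m_+,m_-]$ and $[m_++1,m_-+1]$ is $[m_++1,m_-]\oplus[m_+,m_-+1]$. Each piece therefore has coefficient $\frac12(\Gamma_i+\Gamma_{i+1})$. By~(\ref{reslarge}) this vanishes unless $i=\lfloor\omega\nu\rfloor$, where it equals $\e^{S_0}|\sin\pi\omega\nu|$. This is~(\ref{BPSlarge}).

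\begin{thebibliography}{99}

\bibitem{HITZ} M.~Heydeman, L.~V.~Iliesiu, G.~J.~Turiaci and W.~Zhao, ``The statistical mechanics of near-BPS black holes,'' arXiv:2011.01953.

\bibitem{BHIT} J.~Boruch, M.~Heydeman, L.~V.~Iliesiu and G.~J.~Turiaci, ``BPS and near-BPS black holes in AdS$_5$ and their spectrum in $\cN{=}4$ SYM,'' arXiv:2203.01331.

\bibitem{JU} C.~V.~Johnson and M.~Usatyuk, ``God of the Gaps: Random matrix models and the black hole spectral gap,'' arXiv:2407.17583.

\bibitem{HC} S.~Hern\'andez-Cuenca, ``Entropy and spectrum of near-extremal black holes: semiclassical brane solutions to non-perturbative problems,'' arXiv:2407.20321.

\bibitem{TW} G.~J.~Turiaci and E.~Witten, ``$\cN{=}2$ JT supergravity and matrix models,'' JHEP {\bf 12} (2023) 003, arXiv:2305.19438.

\bibitem{J23} C.~V.~Johnson, ``A non-perturbative random matrix model of $\cN{=}2$ JT supergravity,'' arXiv:2306.10139.

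\bibitem{JK} C.~V.~Johnson and M.~Kolanowski, ``Extended JT supergravity and random matrix models: The power of the string equation,'' arXiv:2507.07185.

\bibitem{HST} M.~Heydeman, X.~Shi and G.~J.~Turiaci, ``Can black holes preserve $\cN>4$ supersymmetry?,'' arXiv:2504.20146.

\bibitem{AJS} W.~Ahmed, C.~V.~Johnson and K.~Saraswat, ``Weil-Petersson volumes for extended JT supergravity from ordinary differential equations,'' JHEP {\bf 02} (2026) 197, arXiv:2507.18715.

\bibitem{J26a} C.~V.~Johnson, ``Fortuitous chaos, BPS black holes, and random matrices,'' arXiv:2601.17122.

\bibitem{J26b} C.~V.~Johnson, ``Supersymmetric Virasoro minimal strings: Unified perturbative and non-perturbative treatment,'' arXiv:2608.20529.

\bibitem{SW} D.~Stanford and E.~Witten, ``JT gravity and the ensembles of random matrix theory,'' Adv.\ Theor.\ Math.\ Phys.\ {\bf 24} (2020) 1475, arXiv:1907.03363.

\bibitem{Schwarz} A.~S.~Schwarz, ``The partition function of degenerate quadratic functional and Ray-Singer invariants,'' Lett.\ Math.\ Phys.\ {\bf 2} (1978) 247.

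\bibitem{BV} I.~A.~Batalin and G.~A.~Vilkovisky, ``Quantization of gauge theories with linearly dependent generators,'' Phys.\ Rev.\ D {\bf 28} (1983) 2567.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{Eis} D.~Eisenbud, ``Homological algebra on a complete intersection, with an application to group representations,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 260} (1980) 35.

\bibitem{SSS} P.~Saad, S.~H.~Shenker and D.~Stanford, ``JT gravity as a matrix integral,'' arXiv:1903.11115.

\bibitem{LL} E.~Levin and D.~S.~Lubinsky, \emph{Orthogonal Polynomials for Exponential Weights}, Springer, 2001.

\end{thebibliography}

\end{document}
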